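# A short proof that finite energy path and loop groups are skew-amenable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov proved that the groups of $H^1$ paths and loops in a compact connected Lie group, and their central extensions, have a left-invariant mean on the bounded left uniformly continuous functions. We derive this from one second-moment computation for Brownian motion. The mean we construct on the path and loop groups is invariant on all bounded Borel functions, so the same argument proves that these groups are amenable.

## 1. Introduction

Let $K\subset O(n)$ be a compact connected Lie group with Lie algebra $\mathfrak k$, and let $I=[0,1]$. Matrices and linear maps carry the Hilbert–Schmidt norm $|\cdot|$. The group $P=H^1(I,K)$ consists of the absolutely continuous paths $x:I\to K$ with $x'\in L^2$, multiplied pointwise. Its Sobolev topology is given by the complete separable metric $\|x-y\|_\infty+\|x'-y'\|_2$. The groups of loops, based paths and based loops are the closed subgroups
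$$L=\{x: x(0)=x(1)\},\qquad P_0=\{x:x(0)=e\},\qquad L_0=L\cap P_0 .$$

For a topological group $G$, let $\mathrm{LUCB}(G)$ be the space of bounded real functions $F$ such that $\sup_x|F(xv)-F(x)|\to0$ as $v\to e$. The group is *skew-amenable* if this space has a left-invariant mean. A *central extension* of $G$ is a topological group $\tilde G$ with a continuous open surjective homomorphism $\tilde G\to G$ whose kernel is central.

**Theorem A** (Pestov [P1]). *The groups $P,L,P_0,L_0$ and all their central extensions are skew-amenable.*

### Previous work

Malliavin and Malliavin [MM] used Wiener measures of large variance to prove an asymptotic invariance theorem. It implies amenability of the groups of *continuous* paths and loops. Their measures give the $H^1$ paths measure zero.

To my knowledge, the only proof of Theorem A in the literature is that of [P1]. Apart from a short argument for central extensions, it has four parts.

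1. A volume estimate for translated balls of radius $R_N$ in the space of $N$-step functions $I\to\mathfrak k$.
2. An estimate of the error made by rotating these balls, using Lévy's concentration inequality. Parts 1 and 2 settle $P_0$ when $\sqrt N\ll R_N\ll N/\log N$.
3. A theorem that skew-amenability passes to co-compact normal subgroups, proved with Samuel compactifications and Lipschitz extensions.
4. A theorem on semidirect products with compact groups, again proved with Samuel compactifications.

Pestov notes that Gaussian measures on step functions can replace the balls. Either way, the argument gives invariance only on uniformly continuous functions. This property is delicate to transfer: it passes neither to closed subgroups nor to extensions in general [P1, JS].

Pestov and Schneider [PS] generalized part 3 to pre-syndetic subgroups. Pestov [P2] later proved, by a more involved argument with the same balls, that the four groups are also *amenable*. This means that they have left-invariant means on the bounded right uniformly continuous functions. He asked there whether $P$ and $L$ have a mean on the bounded Borel functions that is invariant at least under $H^2$ paths or loops.

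### What is new

We prove a stronger statement, which turns out to be easier. For probability measures put $\|\mu-\nu\|=2\sup_A|\mu(A)-\nu(A)|$, and write $g\mu$ for the image of $\mu$ under $x\mapsto gx$.

**Theorem B.** *Let $G$ be one of $P,L,P_0,L_0$. For every finite $S\subset G$ and every $\varepsilon>0$ there is a Borel probability measure $\mu$ on $G$ such that $\|g\mu-\mu\|<\varepsilon$ for all $g\in S$.*

The proof has two ideas.

- Brownian motion run on an exponential clock is almost invariant, in total variation, under time-dependent rotations and constant shifts.
- If the logarithmic derivatives of the paths in $S$ are built into a random differential equation, then each $g\in S$ acts on the noise by exactly such a rotation and shift.

One exact computation replaces parts 1 and 2, with no concentration inequality, approximation error or balancing of scales. Total variation estimates survive arbitrary Borel maps, so two explicit formulas and a Haar-distributed starting point replace parts 3 and 4.

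Section 2 is the entire proof of Theorems A and B. Section 3 gives further consequences of the method.

Several ingredients have precedents. The logarithmic derivative and the standard argument for central extensions are used as in [P1]. The use of Brownian motion to obtain asymptotic invariance goes back to [MM]. Shavgulidze [S] put Wiener measure on logarithms of derivatives to obtain quasi-invariant measures on diffeomorphism groups. Bounding the entropy cost of a slowly varying rotation is familiar from the Mermin–Wagner theorem [FP].

## 2. The proof

Besides the existence of Brownian motion and the amenability of discrete abelian groups, we use three standard facts.

**(a) Total variation.** The distance $\|\mu-\nu\|$ does not increase under measurable maps or under taking the product with a fixed probability measure. For positive probability densities $h,f$ it equals $\|h-f\|_1$, and Pinsker's inequality states that
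$$\|h-f\|_1^2\le 2\int h\log(h/f).$$

**(b) Linear differential equations.** For $x\in P$ put $Dx=x'x^{-1}\in L^2(I,\mathfrak k)$. The product rule gives
$$D(gx)=Dg+\mathrm{Ad}_g\,Dx,\qquad\text{where }\mathrm{Ad}_g\,a=gag^{-1}. \tag{1}$$
For $a\in L^2(I,\mathfrak k)$ and $\kappa\in K$ there is a unique $x\in P$ with $Dx=a$ and $x(0)=\kappa$, and it depends continuously on $(a,\kappa)$.

Indeed, the identities $(x^{-1}y)'=x^{-1}(Dy-Dx)y$ and $x'=(Dx)x$ give
$$\|x-y\|_\infty\le|x(0)-y(0)|+\|Dx-Dy\|_2,$$
$$\|x'-y'\|_2\le\|Dx-Dy\|_2+\|Dx\|_2\|x-y\|_\infty .$$
These imply uniqueness and continuity. By completeness, they also reduce existence to step functions $a$, for which $x$ is a product of exponentials.

**(c) A Borel logarithm.** There is a Borel map $\ell:K\to\mathfrak k$ with $\exp\ell(\kappa)=\kappa$. This is because $\exp$ maps a closed ball onto $K$, and a continuous surjection between compact metric spaces has a Borel right inverse.

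### Step 1. Brownian motion on an exponential clock

**Lemma.** *Let $B$ be standard Brownian motion in a finite-dimensional Euclidean space $V$. For $\lambda>0$ define a random element $X$ of $C(I,V)$ by*
$$X(t)=B(\tau(t)),\qquad \tau(t)=\lambda e^{\lambda t}.$$
*Then for all $u\in H^1(I,O(V))$ and $p\in V$,*
$$\|\mathrm{Law}(uX+p)-\mathrm{Law}(X)\|^2\le\frac{|p|^2+\|u'\|_2^2}{\lambda}.$$

*Proof.* Fix $0=t_0<\dots<t_N\le1$, and write $X_i,u_i,\tau_i$ for the values at $t_i$. The vector $\mathbf X=(X_0,\dots,X_N)$ has density $f=c\,e^{-Q/2}$, where
$$Q(y)=\frac{|y_0|^2}{\lambda}+\sum_{i<N}\frac{|y_{i+1}-y_i|^2}{\tau_{i+1}-\tau_i}.$$
The map $T(y)=(u_iy_i+p)_i$ is an isometry of $V^{N+1}$, so $T\mathbf X$ has density $f\circ T^{-1}$. By Pinsker's inequality,
$$\|\mathrm{Law}(T\mathbf X)-\mathrm{Law}(\mathbf X)\|^2\le2\,\mathbb E\log\frac{f(\mathbf X)}{f(T\mathbf X)}=\mathbb E\,[Q(T\mathbf X)-Q(\mathbf X)].$$

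The $i$-th increment of $T\mathbf X$ is
$$u_{i+1}(X_{i+1}-X_i)+(u_{i+1}-u_i)X_i .$$
The two terms are independent and centred. The first has the same length as $X_{i+1}-X_i$, and the second has mean square $\tau_i|u_{i+1}-u_i|^2$. Also $\mathbb E|u_0X_0+p|^2=\mathbb E|X_0|^2+|p|^2$. Hence
$$\mathbb E\,[Q(T\mathbf X)-Q(\mathbf X)]=\frac{|p|^2}{\lambda}+\sum_{i<N}\frac{\tau_i\,|u_{i+1}-u_i|^2}{\tau_{i+1}-\tau_i}\le\frac{|p|^2+\|u'\|_2^2}{\lambda}.$$
The inequality holds because $\tau_{i+1}-\tau_i\ge\lambda\tau_i(t_{i+1}-t_i)$, while $|u_{i+1}-u_i|^2\le(t_{i+1}-t_i)\int_{t_i}^{t_{i+1}}|u'|^2$ by Cauchy–Schwarz.

This proves the bound on cylinder sets. They form an algebra generating the Borel sets of $C(I,V)$, so the monotone class theorem finishes the proof. ∎

### Step 2. Theorem B for paths

Let $S=\{g_1,\dots,g_m\}\subset P$, and put
$$\beta=(Dg_1,\dots,Dg_m)\in L^2(I,\mathfrak k^m),\qquad V=\mathrm{Hom}(\mathfrak k^m,\mathfrak k).$$
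Let $p_j\in V$ be the $j$-th coordinate projection, so that $Dg_j=p_j\beta$. Let $u_j(t)$ be the orthogonal map $A\mapsto\mathrm{Ad}_{g_j(t)}\circ A$ of $V$. Its entries are polynomials in those of $g_j(t)$, so $u_j\in H^1(I,O(V))$.

For $A\in C(I,V)$ and $\kappa\in K$, let $\Phi(A,\kappa)\in P$ be the solution of
$$Dx(t)=A(t)\beta(t),\qquad x(0)=\kappa .$$
The map $\Phi$ is continuous by (b). By (1), this solution satisfies $D(g_jx)=(u_jA+p_j)\beta$. Uniqueness therefore gives
$$g_j\,\Phi(A,\kappa)=\Phi\big(u_jA+p_j,\ g_j(0)\kappa\big). \tag{2}$$

Let $\mu$ be the law of $\Phi(X,\kappa)$, where $X$ is as in the Lemma and $\kappa$ is Haar-distributed and independent of $X$. Then $g_j(0)\kappa$ is also Haar-distributed and independent of $X$. By (2), (a) and the Lemma,
$$\|g_j\mu-\mu\|^2\le\frac{|p_j|^2+\|u_j'\|_2^2}{\lambda}.$$
For large $\lambda$ this is less than $\varepsilon^2$ for every $j$.

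### Step 3. Theorem B for loops and based groups

Define Borel maps $r:P\to L$ and $b:P\to P_0$ by
$$r(x)(t)=x(t)\exp\!\big(t\,\ell(x(1)^{-1}x(0))\big),\qquad b(x)(t)=x(t)\,x(0)^{-1}.$$
Left multiplication by a loop does not change $x(1)^{-1}x(0)$, so $r(gx)=g\,r(x)$ for $g\in L$. Likewise $b(gx)=g\,b(x)$ for $g\in P_0$. Consequently $b\circ r:P\to L_0$ commutes with left multiplication by $L_0$.

Given a finite subset $S$ of $L$, $P_0$ or $L_0$, push the measure of Step 2 forward by $r$, $b$ or $b\circ r$, respectively. By (a), the estimate persists. This proves Theorem B. ∎

### Step 4. Theorem A

Let $G$ be one of the four groups. The measures of Theorem B, indexed by $(S,\varepsilon)$, form a net of means on the bounded Borel functions on $G$. Any weak\* cluster point $M$ is a left-invariant mean. Its restriction to $\mathrm{LUCB}(G)$ shows that $G$ is skew-amenable.

Now let $q:\tilde G\to G$ be a central extension with kernel $Z$. Since $Z$ is abelian, $\ell^\infty(Z)$ has an invariant mean $M_Z$. For $F\in\mathrm{LUCB}(\tilde G)$ put
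$$\bar F(q(x))=M_Z\big(z\mapsto F(xz)\big).$$
This is well defined because $M_Z$ is invariant. Since $Z$ is central,
$$|\bar F(q(x)q(v))-\bar F(q(x))|\le\sup_y|F(yv)-F(y)|.$$
As $q$ is open, it follows that $\bar F\in\mathrm{LUCB}(G)$. The map $F\mapsto\bar F$ is linear, positive and unital, and it sends $F(g\,\cdot)$ to $\bar F(q(g)\,\cdot)$. Thus $F\mapsto M(\bar F)$ is a left-invariant mean on $\mathrm{LUCB}(\tilde G)$. This proves Theorem A. ∎

## 3. Further consequences

Nothing in this section is needed for Theorem A.

**Amenability.** Restricting $M$ to the right uniformly continuous functions shows that the four groups are amenable, which is the main theorem of [P2]. Moreover, let $x,y$ be independent with law $\mu$, and let $\nu$ be the law of $xy^{-1}$. Then
$$\|g\nu h^{-1}-\nu\|\le\|g\mu-\mu\|+\|h\mu-\mu\|.$$
So each of the four groups has a mean on the bounded Borel functions that is bi-invariant under the whole group. This answers the question from [P2] quoted above.

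**Closed subgroups.** If $H$ is a closed subgroup of a Polish group $G$, there is a Borel map $s:G\to G$ that is constant on each coset $Hx$ and satisfies $s(x)\in Hx$ [K, Theorem 12.17]. The map $x\mapsto x\,s(x)^{-1}\in H$ commutes with left multiplication by $H$. As in Step 3, the conclusion of Theorem B passes from $G$ to $H$. In particular, it holds for every closed subgroup of $P$.

**Higher regularity.** Carey and Grundling [CG] asked whether groups of $C^k$, $H^k$ and $C^\infty$ maps from a compact manifold to $SU(n)$ are amenable. According to [P2], the known cases were paths and loops of class $C^0$ or $H^1$. The method above settles the question for the interval and the circle.

**Theorem C.** *For each integer $k\ge1$, the conclusion of Theorem B holds for the groups of free or based paths or loops in $K$ of class $H^k$ or $C^k$. The corresponding groups of class $C^\infty$ are amenable and skew-amenable.*

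*Proof.* We first construct a smoother version of $X$. We use the following consequence of Girsanov's theorem [Le, Proposition 1]. If $W$ is a Brownian motion and $v$ is an adapted square-integrable process, then the law of $W+\int_0^\cdot v$ has relative entropy at most $\frac12\mathbb E\|v\|_2^2$ with respect to Wiener measure.

Let $\lambda\ge1$ and $\sigma(t)=(\lambda^{k+1}e^{\lambda t})^{1/2}$. Take standard Gaussian vectors $\xi_0,\dots,\xi_{k-1}$ and a Brownian motion $W$ in $V$, all independent. Define $X=\Psi(\xi,W)\in C^{k-1}(I,V)$ by
$$X^{(j)}(0)=\lambda^{(j+1)/2}\xi_j\quad(0\le j<k),\qquad dX^{(k-1)}=\sigma\,dW .$$
Here $\Psi$ is a continuous linear map, since $\int\sigma\,dW$ can be integrated by parts. We have $\mathbb E|X^{(k-1)}(t)|^2=(\dim V)\,\sigma(t)^2/\lambda$. Integrating repeatedly, and using that $\sigma$ increases, we get
$$\mathbb E|X^{(j)}(t)|^2\le C\sigma(t)^2/\lambda\qquad(0\le j<k), \tag{3}$$
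with $C$ independent of $t$ and $\lambda$.

Fix $u\in H^k(I,O(V))$ and $p\in V$. By Leibniz's rule, $uX+p=\Psi(\tilde\xi,\ \tilde W+\int_0^\cdot v)$, where
$$\tilde\xi_j=u(0)\xi_j+\eta_j,\qquad \tilde W=\int_0^\cdot u\,dW,\qquad v=\frac1\sigma\sum_{j<k}\binom kj u^{(k-j)}X^{(j)},$$
$$\eta_0=\lambda^{-1/2}p,\qquad \eta_j=\sum_{i<j}\binom ji\lambda^{(i-j)/2}u^{(j-i)}(0)\,\xi_i\quad(j\ge1).$$

The affine map $\xi\mapsto\tilde\xi$ is block triangular with orthogonal diagonal blocks, so it preserves Lebesgue measure. As in Step 1, the relative entropy of $\mathrm{Law}(\tilde\xi)$ with respect to $\mathrm{Law}(\xi)$ is $\frac12\sum_j\mathbb E|\eta_j|^2=O(1/\lambda)$.

Conditionally on $\xi$, the process $\tilde W$ is a Brownian motion in the filtration of $W$, and $v$ is adapted. By (3), $\mathbb E\|v\|_2^2=O(1/\lambda)$. The quoted bound, the chain rule for relative entropy and Pinsker's inequality now give
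$$\|\mathrm{Law}(uX+p)-\mathrm{Law}(X)\|^2=O(1/\lambda).$$

Repeat Step 2 with this $X$. If the $g_j$ are of class $H^k$, then $u_j\in H^k$ and $\beta\in H^{k-1}$. Repeated differentiation of $x'=(A\beta)x$ shows that $\Phi$ maps $C^{k-1}(I,V)\times K$ continuously into $H^k(I,K)$. The same holds with $C^k$ in place of $H^k$. This proves the first assertion for free paths. The other groups are closed subgroups of these Polish groups.

Finally, let $G$ be one of the $C^\infty$ groups. It is dense in its $C^k$ counterpart $G_k$. Choose either the left or the right uniformity throughout, and let $d_k$ be a metric inducing it on $G_k$. Let $U_k$ be the space of restrictions to $G$ of bounded uniformly continuous functions on $G_k$. These spaces increase with $k$. By density and the first assertion, each has a left-invariant mean. An ultralimit of these is a left-invariant mean on $\bigcup_kU_k$.

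It remains to check that this union is dense in the bounded uniformly continuous functions on $G$. Given such an $F$ and $\varepsilon>0$, choose $k$ and $\delta>0$ so that $d_k(x,y)<\delta$ implies $|F(x)-F(y)|\le\varepsilon$. Then
$$x\mapsto\inf_{y\in G}\big(F(y)+2\|F\|_\infty\,d_k(x,y)/\delta\big)$$
belongs to $U_k$ and lies between $F-\varepsilon$ and $F$. The mean therefore extends by continuity. ∎
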